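# Confidence Sets of Arbitrary Convex Shape: An Approximation Scheme and Nearly Matching Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given samples from an arbitrary distribution on $\mathbb R^d$, we seek a set of prescribed probability whose volume competes with the best translate and dilate of a convex body $K$. Gao, Shan, Srinivas and Vijayaraghavan obtained a volume factor of $\exp(\widetilde O(\sqrt d))$ for the Euclidean ball. For a general norm the known factor is $2^d$, and improving the base 2 is NP-hard if the output must itself be a ball of the norm.

We determine, up to a logarithmic factor in the exponent, what is possible when $K$ is given by a membership oracle and the output may have any shape. For every convex body we achieve a volume factor of $(1+\varepsilon)^d$ in time $\mathrm{poly}(d)\,(2/\gamma)^{O(\varepsilon^{-1}\log(2/\varepsilon))}$, where $\gamma$ is the slack in coverage. We prove unconditionally that $(1/\gamma)^{\Omega(1/\varepsilon)}$ steps are necessary. In particular, a constant volume factor requires exponential time for general norms.

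A second algorithm does better on rounder bodies, and also learns an unknown well-conditioned rescaling of the shape. It too is nearly optimal. For example, the best polynomial-time volume factor for norms within a large constant of the Euclidean norm is $\exp(\widetilde\Theta(d^{2/3}))$.

## 1 Introduction

A confidence set for a distribution $\mathcal D$ on $\mathbb R^d$ is a set $S$ with $\mathcal D(S)\ge\delta$. The smaller its volume, the more informative it is. Finding such a set from samples is a basic task in support estimation, robust statistics and conformal prediction. Since nothing is assumed about $\mathcal D$, the output is compared with a class of sets. We use the formulation of Gao, Shan, Srinivas and Vijayaraghavan [GSSV25a].

> **Competitive learning.** Fix a coverage $\delta\in(0,1)$ and a slack $\gamma\in(0,1)$. A learner is *$\Gamma$-competitive with a class $\mathcal C$* if, for every $\mathcal D$ and every $H\in\mathcal C$ with $\mathcal D(H)\ge\delta+\gamma$, its output $S$ satisfies with high probability
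> $$\mathcal D(S)\ge\delta\qquad\text{and}\qquad \mathrm{vol}(S)^{1/d}\le\Gamma\,\mathrm{vol}(H)^{1/d}.$$

The learner is *proper* if $S\in\mathcal C$.

**General convex shapes.** Let $B$ be the Euclidean unit ball and $|\cdot|$ its norm. For a convex body $K$ and $\beta\ge1$, put
$$\mathcal C_\beta(K)=\{c+AK:\ c\in\mathbb R^d,\ A=A^\top\succ0,\ \lambda_{\max}(A)\le\beta\lambda_{\min}(A)\}.$$
Thus $\mathcal C_1(K)$ consists of the *homothets* $c+rK$. For symmetric $K$ these are the balls of a norm.

For $K=B$, [GSSV25a] achieves $\Gamma=1+d^{-1/2+o(1)}$. For a general norm, that paper notes that centering a ball at a sample gives $\Gamma=2$. The known routes to a ratio near 1 use Euclidean geometry, and two obstacles stand in the way of a general result. Proper approximation below 2 is NP-hard for cubes [She15]. Also, coresets for general norms need $\Omega(d)$ points [BK13].

**The model.** The body satisfies $B\subseteq K\subseteq RB$ for a known $R$, and is given by a membership oracle. Its gauge is $\|x\|_K=\min\{r\ge0:x\in rK\}$. A learner describes $S$ by a deterministic membership test, which may call the oracle. *Time $T$* means that learning, and each later membership test, take at most $T$ real arithmetic operations, samples and oracle calls. *With high probability* means with probability $1-\xi$, for any $\xi>0$, at the cost of a factor $\mathrm{polylog}(1/\xi)$ in time.

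### 1.1 Our Results

Our main result is a polynomial-time approximation scheme for every convex shape. No symmetry or smoothness is required.

**Theorem 1.1 (Every convex body).** *For every $\varepsilon\in(0,1]$ there is a learner that is $(1+\varepsilon)$-competitive with $\mathcal C_1(K)$ for every convex body $K$, and runs in time*
$$\mathrm{poly}(d,\log R)\cdot(2/\gamma)^{O(\varepsilon^{-1}\log(2/\varepsilon))}.$$

For fixed $\gamma$, polynomial time therefore suffices for $\Gamma=1+O(\log\log d/\log d)$.

**Unions.** The scheme extends to unions of $k$ homothets, in time polynomial in $k$.

**Theorem 1.2 (Unions).** *There is a learner that is $(1+\varepsilon)\lceil k\ln(8/\gamma)\rceil^{1/d}$-competitive with unions of $k$ homothets of $K$. It runs in time $\mathrm{poly}(d,\log R)\cdot(2k/\gamma)^{O(\varepsilon^{-1}\log(2/\varepsilon))}$.*

**Rounder bodies and unknown linear maps.** Let $G$ be a standard Gaussian vector, and let $\kappa\ge1$ be a known number with
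$$R\,\mathbb E\|G\|_K\le\kappa\sqrt d. \tag{1}$$
One can always take $\kappa=R$, but much smaller values are often possible.

**Theorem 1.3 (Polynomial rates).** *Let $d\ge3$ and $\Delta=\beta\ln d/(\gamma\sqrt d)$, and suppose that*
$$\varepsilon_0=\min\{(\kappa\Delta)^{1/2},\,(R\Delta)^{2/3}\}\le1.$$
*There is a learner that is $(1+O(\varepsilon_0))$-competitive with $\mathcal C_\beta(K)$ and runs in time $\mathrm{poly}(d,\log R)$.*

For fixed $\beta$ and $\gamma$, this gives $\Gamma=1+d^{-\Omega(1)}$ for the following bodies, suitably scaled.

- The $\ell_p$ balls for fixed $p\in(1,\infty]$. Here $\kappa=O(\sqrt{\log d})$ for $p\ge2$, and $R=d^{1/p-1/2}$ for $p<2$.
- All Schatten norm balls of square matrices, for which $R\le d^{1/4}$.
- Symmetric polytopes with $N=\mathrm{poly}(d)$ facets in John position, for which $\kappa=O(\sqrt{\log N})$.

### 1.2 Lower Bounds for Improper Learning

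Both algorithms are nearly optimal. The next two theorems use no complexity assumption. They count only samples and oracle calls, allow any output shape, and apply to learners that succeed with probability $2/3$. In both, $\delta\in(0,1)$ is arbitrary and $\gamma\le\gamma_0(\delta)$, where $\gamma_0(\delta)>0$ is a constant.

**Theorem 1.4 (General norms).** *Let $\ln(2/\gamma)/d\le\varepsilon\le1/2$. A learner that is $(1+\varepsilon)$-competitive with $\mathcal C_1(K)$ for all symmetric $K$ with $R=2+\sqrt d$ needs time*
$$T\ge(1/\gamma)^{1/(1200\varepsilon)-1}.$$

**Theorem 1.5 (Rounder norms).** *Fix $\delta$ and $\gamma$, and let $d\to\infty$. Consider a learner that runs in time $d^{O(1)}$ and is $\Gamma$-competitive with $\mathcal C_1(K)$.*

*(a) If it works for all symmetric $K$ satisfying (1) with a given $\kappa\ge12$, then*
$$\Gamma\ge1+\Omega\Big(\min\Big\{\frac1{\log d},\Big(\frac{\kappa}{\sqrt d\log d}\Big)^{1/2}\Big\}\Big).$$

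*(b) If it works for all symmetric $K$ with a given $R\ge6$, then*
$$\Gamma\ge1+\Omega\Big(\min\Big\{\frac1{\log d},\Big(\frac{R^2}{d\log d}\Big)^{1/3}\Big\}\Big).$$

For fixed $\delta$ and fixed small $\gamma$, the logarithm of the best polynomial-time volume factor $\Gamma^d$ is thus bounded as follows.

| Bodies | Lower bound | Upper bound |
|---|---|---|
| all convex bodies | $\Omega(d/\log d)$ | $O(d\log\log d/\log d)$ |
| constant $\kappa\ge12$ | $\Omega(d^{3/4}/\log^{1/2}d)$ | $O(d^{3/4}\log^{1/2}d)$ |
| constant $R\ge6$ | $\Omega(d^{2/3}/\log^{1/3}d)$ | $O(d^{2/3}\log^{2/3}d)$ |

[GSSV25a] asks whether a constant volume factor is possible for Euclidean balls. Theorem 1.4 shows that for general norms this takes time $2^{\Omega(d)}$. The last row shows that even their factor $\exp(\widetilde O(\sqrt d))$ does not survive a constant distortion of the norm. Our lower bounds concern oracle access, and do not apply to one explicitly known body such as the Euclidean ball.

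### 1.3 Application to Conformal Prediction

**Theorem 1.6.** *Let $\alpha\in(0,1)$ and $0<\gamma\le\alpha$. Each learner above, run with slack $\gamma/2$, yields a conformal predictor $\widehat C$ with the following properties.*

*(a) If the training points and the test point are exchangeable, the test point lies in $\widehat C$ with probability at least $1-\alpha$.*

*(b) Suppose the points are i.i.d. from $\mathcal D$, and $H$ is a set in the comparison class with $\mathcal D(H)\ge1-\alpha+\gamma$. Then $\mathrm{vol}(\widehat C)\le\Gamma^d\,\mathrm{vol}(H)$ with high probability, where $\Gamma$ is the learner's ratio.*

### 1.4 Prior and Related Algorithmic Approaches

**Confidence sets.** Besides single Euclidean balls, [GSSV25a] treats unions of a constant number of them. Its sequel [GSSV25b] outputs an ellipsoid competitive with $\mathcal C_\beta(B)$. For a parameter $s\in(0,1)$, its ratio is $(4\beta)^{O(s)}$ and the miscoverage grows by a factor $O(1/s)$. Braun, Aolaritei, Jordan and Bach [BAJB25] use positive definite images of general norm balls as conformal sets, and fit them by local optimization or convex relaxation. Narayanan [Nar18] gives fast constant-factor algorithms for the 1-center problem with outliers in normed spaces. We know of no earlier ratio below 2 for general norms.

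**Coresets.** Euclidean balls have coresets whose size is independent of the dimension [BHI02]. Sampling the next coreset point gives approximation schemes in the presence of outliers [BHI02, Din20]. We use that sampling step with a different notion of coreset.

**Borrowed techniques.** Lemma 2.1 is a version of the halving algorithm [Lit88]. Its lower bound on the volume of the version space follows the shrinking argument for universal portfolios [BK99], and the use of random walks to implement such a predictor follows [KV02]. Section 5 gives each point its own parameter, as in [CSV17], and grows a common subspace greedily, as in [SGS11]. Lemma 5.1 uses the Gaussian shift from the proof of the dual Sudakov inequality [LT91]. Hiding spikes from an oracle is a classical method for volume and diameter lower bounds [Ele86, LS92]. Here the spikes hide a translate of part of the distribution.

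## 2 Technical Overview

Call the points of the target set $H$ *inliers*. Neither algorithm tries to identify the center of $H$. Both allow different points to be explained by different centers.

### 2.1 Coresets for Volume

Suppose that $H\subseteq c+K$, and fix $\theta\in(0,1]$. For a finite nonempty set $X$, let
$$P(X)=\bigcap_{x\in X}\big(x-(1+\theta)K\big).$$
This is the set of centers $z$ with $X\subseteq z+(1+\theta)K$. When it has positive volume, define
$$v_X(y)=\frac{\mathrm{vol}\,P(X\cup\{y\})}{\mathrm{vol}\,P(X)},\qquad S(X)=\{y:\ v_X(y)\ge(1+\theta)^{-d}\}.$$
We accept a point as soon as an exponentially small fraction of the centers agrees with it. Accepted points still occupy little volume, while each rejected inlier eliminates almost all remaining centers.

**Lemma 2.1 (Coresets for volume).** *Let $m=\lfloor\ln(1+1/\theta)/\ln(1+\theta)\rfloor$.*

*(a) For $\tau>0$, the set $\{v_X\ge\tau\}$ is convex and has volume at most $\tau^{-1}(1+\theta)^d\,\mathrm{vol}(K)$.*

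*(b) If $x_0,\dots,x_j\in c+K$ and $x_i\notin S(\{x_0,\dots,x_{i-1}\})$ for $1\le i\le j$, then $j\le m$.*

*Hence every nonempty $Y\subseteq c+K$ has a subset $X$ of at most $m+1$ points such that $Y\subseteq S(X)$ and $\mathrm{vol}\,S(X)\le(1+\theta)^{2d}\,\mathrm{vol}(K)$.*

*Proof.* (a) The set $\{(y,z):z\in P(X),\ y-z\in(1+\theta)K\}$ is convex. By the Brunn–Minkowski inequality, $v_X^{1/d}$ is concave on its support. Fubini's theorem gives $\int v_X=(1+\theta)^d\,\mathrm{vol}(K)$, and Markov's inequality gives the volume bound.

(b) If $x\in c+K$ and $u\in K$, then $x-(c-\theta u)\in K+\theta K=(1+\theta)K$. Thus $c-\theta K\subseteq P(X)$ whenever $X\subseteq c+K$. Each new point shrinks the volume of $P$ by a factor of at least $(1+\theta)^d$. Therefore
$$\theta^d\,\mathrm{vol}(K)\le\mathrm{vol}\,P(\{x_0,\dots,x_j\})\le(1+\theta)^{d-jd}\,\mathrm{vol}(K),$$
which gives $j\le m$.

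For the last assertion, start with one point of $Y$ and keep adding uncovered points of $Y$. ∎

As long as inliers of mass more than $\gamma$ remain uncovered, a sample supplies the next point with probability more than $\gamma$. So about $\gamma^{-m}$ trials suffice.

### 2.2 A Separate Fit for Each Point

For Theorem 1.3, write $H=\{x:Mx+b\in K\}$. We learn a low-dimensional subspace of pairs $(M,b)$, in which each point may choose its own pair. If many inliers are still fitted badly, their residuals correlate with the true pair. Semidefinite programming then finds a direction worth adding. Each added dimension increases our volume bound by only a factor $\mathrm{poly}(d)$.

### 2.3 Hiding a Translate

For Theorem 1.4, the distribution consists of many random points of $(1+\eta)B$. We choose a random shift $c$ and select the points $p$ that are slightly correlated with it. We then attach the spikes $\pm(p-c)$ to $B$, obtaining a body $K$ of nearly the same volume. The translate $c+K$ contains all the selected points. However, the samples are independent of $c$, and a query detects a given spike with probability only $\gamma^{\Omega(1/\eta)}$. The learner is therefore forced to cover a noticeable part of $(1+\eta)B$.

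We leave open whether the factor $\log(2/\varepsilon)$ in Theorem 1.1 is necessary.

## 3 From Candidate Sets to Confidence Sets

We use three standard algorithms. In the first two, a convex body is given by a membership oracle and known inner and outer balls. The running time is polynomial in the dimension and in the logarithm of the ratio of the radii.

- **Convex minimization** [GLS88]. A Lipschitz convex function that can be evaluated to any accuracy can be minimized over the body, with polylogarithmic dependence on the accuracy.
- **Volume estimation** [DFK91]. With high probability, the volume can be estimated within a factor $1+\theta$, with polynomial dependence on $1/\theta$.
- **Quadratic maximization** [Nes98]. Given vectors $h_1,\dots,h_n$, one can find in polynomial time, with high probability, signs $\sigma_i\in\{\pm1\}$ for which $|\sum_i\sigma_ih_i|$ is at least half its maximum. This follows by repeating the $2/\pi$-approximation for positive semidefinite quadratic forms.

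A *$(\Gamma,\gamma,p)$-generator* for a class $\mathcal C$ draws samples from $\mathcal D$ and outputs a set $S$ with a numerical label $\Lambda$. For every $\mathcal D$ it must satisfy two conditions.

1. With high probability, $\mathrm{vol}(S)\le\Lambda\,\mathrm{vol}(K)$.
2. For each fixed $H\in\mathcal C$, with probability at least $p$ the output is *good for $H$*, meaning that $\mathcal D(H\setminus S)\le\gamma$ and $\Lambda\,\mathrm{vol}(K)\le\Gamma^d\,\mathrm{vol}(H)$.

**Lemma 3.1 (Selection).** *A $(\Gamma,\gamma/2,p)$-generator gives a $\Gamma$-competitive learner, with a factor $\mathrm{poly}(1/p,1/\gamma)$ overhead in time.*

*Proof.* Generate $N=\lceil p^{-1}\ln(3/\xi)\rceil$ candidates, each violating condition 1 with probability at most $\xi/(3N)$. Estimate their masses from $O(\gamma^{-2}\log(N/\xi))$ fresh samples. With probability at least $1-\xi$, all labels are valid, all estimates are within $\gamma/4$, and some candidate is good for $H$.

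Return the candidate of least label among those with estimated mass at least $\delta+\gamma/4$. Its true mass is at least $\delta$. The good candidate has mass at least $\delta+\gamma/2$, so it is among those considered. ∎

Call $H=c+AK$ *$\theta$-normalized* if $0\in H$ and $(1+\theta)^{-1}\le\lambda_{\max}(A)\le1$. Such a set lies in $2RB$.

**Lemma 3.2 (Coarse localization).** *Let $\theta\in(0,1]$ and $\Gamma\ge1$. A $(\Gamma,\gamma,p)$-generator for the $\theta$-normalized members of $\mathcal C_\beta(K)$ gives a $(\Gamma,\gamma,p')$-generator for all of $\mathcal C_\beta(K)$, where $p'=\Omega(p\gamma^2\theta/\log(2\beta R))$.*

*Proof.* Draw $x_0,x_1$ from $\mathcal D$ and put $a=|x_0-x_1|$. Choose one of three actions uniformly at random.

1. Output the empty set with label $0$.
2. Output $x_0+aK$ with label $a^d$.
3. Choose $s$ uniformly from a geometric grid of ratio $1+\theta$ covering $[a/(2R),\beta a]$. Run the given generator on the points $(x-x_0)/s$. If it returns $(S,\Lambda)$, output $(x_0+sS,s^d\Lambda)$. When $a=0$, use action 1 instead.

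The labels are valid. Fix $H=c+AK$. If $\mathcal D(H)\le\gamma$, action 1 is good.

Otherwise $x_0\in H$ with probability at least $\gamma$. Given $x_0$, let $a_0\ge0$ be the least number with $\mathcal D\{x\in H:|x-x_0|>a_0\}\le\gamma$. With probability at least $\gamma$, we have $x_1\in H$ and $a\ge a_0$. Then $x_0+aK\supseteq x_0+aB$ misses at most mass $\gamma$ of $H$.

If $a\le\lambda_{\min}(A)$, action 2 is good. If not, then $a/(2R)\le\lambda_{\max}(A)\le\beta a$. So one of the $O(\theta^{-1}\log(2\beta R))$ grid values makes $(H-x_0)/s$ a $\theta$-normalized set. ∎

## 4 An Approximation Scheme for Every Convex Body

We keep the notation of Lemma 2.1. The first step is to compute the volumes that define $S(X)$.

**Claim 4.1.** *Given a finite set $X\ni0$, one can compute a number $V(X)$ in time $\mathrm{poly}(d,|X|,1/\theta,\log R)$ such that, with high probability, one of the following holds:*

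- $\mathrm{vol}\,P(X)\le V(X)\le(1+\theta)\,\mathrm{vol}\,P(X)$;
- *$V(X)=0$, and $X$ lies in no translate of $K$.*

*Proof.* If $X\not\subseteq2RB$, return $0$. Otherwise consider $F(z)=\max_{x\in X}\|x-z\|_K$, which is convex and 1-Lipschitz. If $X\subseteq z+K$, then $z\in RB$ and $F(z)\le1$.

Convex minimization over $RB$ either certifies that $\min F>1$, or finds $\hat z$ with $F(\hat z)\le1+\theta/2$. In the first case return $0$. In the second,
$$\hat z+(\theta/2)B\subseteq P(X)\subseteq2RB.$$
Membership in $P(X)$ takes $|X|$ oracle calls, so volume estimation applies. ∎

> **Algorithm Coreset_Candidate**
>
> 1. Set $\theta=\varepsilon/10$. Draw $x_1,\dots,x_m$ from $\mathcal D$, and put $X_j=\{0,x_1,\dots,x_j\}$.
> 2. Choose $j\in\{0,\dots,m\}$ uniformly and put $X=X_j$. Compute $V(X)$. If it is zero, output the empty set with label $0$.
> 3. Draw and store one string of random bits for the procedure of Claim 4.1. Using this string for every $y$, output
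> $$S=\{y\in2RB:\ V(X\cup\{y\})\ge(1+\theta)^{-d-1}V(X)\}$$
> with label $\Lambda=(1+\theta)^{2d+3}$.

*Proof of Theorem 1.1.* We show that this is a generator for $\theta$-normalized homothets.

**Stored randomness.** Fix $X$. Let $E$ be the set of $y\in2RB$ for which the computation of $V(X\cup\{y\})$ fails on the stored string. Make the failure probability for each fixed $y$ at most $\xi\theta\gamma(2R)^{-d}$, which costs only a polynomial factor in time.

We have $\mathrm{vol}(2RB)\le(2R)^d\,\mathrm{vol}(K)$. By Fubini's theorem and Markov's inequality, with probability at least $1-2\xi$,
$$\mathrm{vol}(E)\le\theta\,\mathrm{vol}(K)\qquad\text{and}\qquad\mathcal D(E)\le\gamma.$$
Assume these bounds, and assume that $V(X)$ was computed correctly.

**Volume.** If $V(X)>0$, every $y\in S\setminus E$ has $v_X(y)\ge(1+\theta)^{-d-2}$. By Lemma 2.1(a),
$$\mathrm{vol}(S)\le\big((1+\theta)^{2d+2}+\theta\big)\mathrm{vol}(K)\le\Lambda\,\mathrm{vol}(K).$$
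Let $H=c+rK$ be $\theta$-normalized. Since $r\ge(1+\theta)^{-1}$,
$$\Lambda\,\mathrm{vol}(K)\le(1+\theta)^{6d}\,\mathrm{vol}(H)\le(1+\varepsilon)^d\,\mathrm{vol}(H).$$

**Coverage.** We have $0\in H\subseteq c+K$. Call $X_j$ a *chain* if $x_i\in H\setminus S(X_{i-1})$ for all $1\le i\le j$. Call a chain *complete* if $\mathcal D(H\setminus S(X_j))\le\gamma$.

The set $X_0$ is a chain. The next sample extends an incomplete chain with probability more than $\gamma$. By Lemma 2.1(b), a chain with $j=m$ cannot be extended, and so is complete. Backward induction on $j$ shows that some $X_j$ is a complete chain with probability at least $\gamma^m$. Step 2 then picks a complete chain with probability at least $1/(m+1)$.

Suppose it does, and let $y\in(H\cap S(X))\setminus E$. Both $X$ and $X\cup\{y\}$ lie in $c+K$, so both volume estimates are accurate, and $y\in S$. Hence $\mathcal D(H\setminus S)\le2\gamma$.

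We have a $(1+\varepsilon,\,2\gamma,\,\gamma^m/(2m+2))$-generator with $m=O(\varepsilon^{-1}\log(2/\varepsilon))$. Replace $\gamma$ by $\gamma/4$ and apply Lemmas 3.2 and 3.1. ∎

## 5 Polynomial Rates and Unknown Linear Maps

### 5.1 The Cost of Euclidean Error

**Lemma 5.1.** *For every $\theta>0$,*
$$\mathrm{vol}(K+\theta RB)\le\min\big\{2e^{5(\kappa\theta)^{2/3}d},\ e^{R\theta d}\big\}\,\mathrm{vol}(K).$$

*Proof.* The second bound follows from $B\subseteq K$.

For the first, let $t=\theta R$, $\ell=\mathbb E\|G\|_K$ and $C=4\ell(K\cap-K)$. Since $\mathbb E\|G\|_{K\cap-K}\le2\ell$, Markov's inequality gives $\Pr[G\in C]\ge1/2$. By the symmetry of $C$, for every vector $u$,
$$\Pr[G+u\in C]=e^{-|u|^2/2}\,\mathbb E\big[\cosh\langle u,G\rangle\,\mathbf 1_C(G)\big]\ge\tfrac12e^{-|u|^2/2}.$$
Consequently, for $x\in K+tB$ and $\sigma>0$,
$$\Pr[x+\sigma G\in(1+4\sigma\ell)K]\ge\tfrac12e^{-t^2/(2\sigma^2)}.$$
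The integral of the left side over all $x\in\mathbb R^d$ is $(1+4\sigma\ell)^d\,\mathrm{vol}(K)$. Thus
$$\mathrm{vol}(K+tB)\le2\exp\big(t^2/(2\sigma^2)+4\sigma\ell d\big)\mathrm{vol}(K).$$
Take $\sigma^3=t^2/(\ell d)$. The exponent becomes $\frac92(t\ell d)^{2/3}$, and $t\ell d\le\kappa\theta d^{3/2}$ by (1). ∎

### 5.2 Learning a Subspace of Parameters

By Lemma 3.2 we may assume that $H\in\mathcal C_\beta(K)$ is 1-normalized. Then
$$H=\{x:M^\star x+b^\star\in K\}\subseteq2RB,\qquad I\preceq M^\star\preceq2\beta I,\qquad b^\star\in K.$$
Replace every sample outside $2RB$ by the origin. This cannot decrease the mass of $H\setminus S$ for any $S$. So we may assume that $\mathcal D$ is supported on $2RB$.

Choose $v$ uniformly among the powers of two in $[1,(2\beta)^d]$. The guess is *correct* if $v\le\det M^\star<2v$. Define
$$\mathcal M=\{M=M^\top:\ I\preceq M\preceq3\beta I,\ \det M\ge v\}.$$
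This set is convex, and contains the Frobenius ball of radius $1/2$ around $\frac52\beta I$.

Let $\Theta$ be the space of pairs $w=(U,b)$, where $U$ is a symmetric matrix and $b\in\mathbb R^d$. Give it the Euclidean norm $|w|^2=(R^2/d)\|U\|_F^2+|b|^2$. Define linear maps and a convex body by
$$L_xw=(Ux+b,\ w)\in\mathbb R^d\times\Theta,\qquad Q=K\times(\mathcal M\times RB).$$
Put $w^\star=(M^\star,b^\star)$. For all $x\in2RB$, the definitions give
$$|w|\le|L_xw|\le3\sqrt d\,|w|,\qquad|L_xw^\star|\le6\beta R,\qquad\max_{z\in Q}|z|\le4\beta R. \tag{2}$$
If the guess is correct, then $L_xw^\star\in Q$ for every $x\in H$.

For a subspace $W\subseteq\Theta$, let $\rho_W(x)$ be the point of least norm in the closed convex set $Q+L_xW$. Put
$$f_W(x)=|\rho_W(x)|=\mathrm{dist}(L_xW,Q).$$
Both quantities can be computed to any accuracy. Indeed, let $\Pi$ be the projection onto $(L_xW)^\perp$, and minimize $|\Pi z|^2$ over $z\in Q$. An approximate minimizer approximates $\rho_W(x)$, since $|\Pi z-\rho_W(x)|^2\le|\Pi z|^2-f_W(x)^2$.

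Fix $\theta\in(0,1]$ and put $t=\theta R$.

**Lemma 5.2.** *In time $\mathrm{poly}(d,\beta,1/\gamma,1/\theta,\log R)$ one can compute a subspace $W$ of dimension at most*
$$m=O\Big(\frac{\beta^2}{\gamma^2\theta^2}\log\frac{2\beta}{\theta}\Big).$$
*If the guess is correct, then with high probability $\mathcal D\{x\in H:f_W(x)>t\}\le\gamma$.*

*Proof.* Start from $W=\{0\}$ and add one vector in each round. We use the potential
$$\Psi(W)=\mathbb E_{x\sim\mathcal D}\ln\big(1+f_W(x)^2/t^2\big).$$
By (2), it lies between $0$ and $\ln(1+16\beta^2/\theta^2)$. For $w\ne0$, define
$$g(x)=\frac{\rho_W(x)}{\sqrt{t^2+f_W(x)^2}},\qquad J(w)=\frac{\mathbb E|\langle g(x),L_xw\rangle|}{(\mathbb E|L_xw|^2)^{1/2}}.$$

**Progress.** Let $W'=W+\mathbb Rw$. Moving $\rho_W(x)$ along $L_xw$ shows that
$$f_{W'}(x)^2\le f_W(x)^2-\frac{\langle\rho_W(x),L_xw\rangle^2}{|L_xw|^2}.$$
Using $-\ln(1-s)\ge s$ and then Cauchy–Schwarz,
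$$\Psi(W)-\Psi(W')\ge\mathbb E\,\frac{\langle g(x),L_xw\rangle^2}{|L_xw|^2}\ge J(w)^2. \tag{3}$$

**A good direction exists.** For $x\in H$ we have $L_xw^\star\in Q$. The optimality of $\rho_W(x)$ then gives $\langle\rho_W(x),L_xw^\star\rangle\ge f_W(x)^2$. If also $f_W(x)>t$, it follows that $\langle g(x),L_xw^\star\rangle\ge t/\sqrt2$. So whenever $W$ violates the conclusion of the lemma, (2) gives
$$J(w^\star)\ge\mu:=\frac{\gamma\theta}{9\beta}.$$

**Finding a good direction.** Draw $n=\mathrm{poly}(d,1/\mu)$ fresh samples $x_i$, and let $\widehat J$ be the empirical version of $J$. With high probability, $|\widehat J(w)-J(w)|\le\mu/10$ for all $w\ne0$. To see this, take $|w|=1$ by homogeneity. By (2), both integrands are $O(d)$-bounded and $O(d)$-Lipschitz in $w$, and the denominator is at least 1. Hoeffding's inequality over a net of the unit sphere proves the claim. The numerical error in $g$ is included in this tolerance.

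Let $\Sigma=\frac1n\sum_iL_{x_i}^*L_{x_i}\succeq I$ and $h_i=\frac1n\Sigma^{-1/2}L_{x_i}^*g(x_i)$. Then
$$\max_w\widehat J(w)=\max_{|u|=1}\sum_i|\langle h_i,u\rangle|=\max_{\sigma\in\{\pm1\}^n}\Big|\sum_i\sigma_ih_i\Big|.$$
Find signs attaining half this maximum, and add $w=\Sigma^{-1/2}\sum_i\sigma_ih_i$ to $W$. If $W$ violated the conclusion, then $\widehat J(w)\ge|\sum_i\sigma_ih_i|\ge0.45\mu$. Hence $J(w)\ge\mu/3$, and by (3) the potential drops by at least $\mu^2/9$.

Run $m=1+\lceil9\mu^{-2}\ln(1+16\beta^2/\theta^2)\rceil$ rounds. The potential cannot drop by this much in every round, so the conclusion holds at some stage. It continues to hold afterwards, because $f_W$ decreases as $W$ grows. ∎

### 5.3 Completing the Proof of Theorem 1.3

The output set $S$ accepts $x\in2RB$ when an estimate of $f_W(x)$, accurate to within $t/2$, is at most $3t/2$. Within $2RB$, it contains $\{f_W\le t\}$ and is contained in $\{f_W\le2t\}$.

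**Lemma 5.3.** *For any guess $v$ and any $W$ of dimension at most $m$,*
$$\mathrm{vol}(S)\le(1+36\beta\sqrt d/\theta)^m\,e^{222\theta d}\,v^{-1}\,\mathrm{vol}(K+4tB).$$

*Proof.* Each $x\in S$ has some $w\in W$ with $\mathrm{dist}(L_xw,Q)\le2t$. By (2), $|w|\le6\beta R$. Take a net of this ball in $W$, of mesh $t/(3\sqrt d)$ and size at most $(1+36\beta\sqrt d/\theta)^m$. By (2) again, each $x\in S$ has a net point $w=(U,b)$ with $\mathrm{dist}(L_xw,Q)\le3t$. This implies
$$Ux+b\in K+3tB,\qquad\|U-M\|_F\le3\theta\sqrt d\ \text{ for some }M\in\mathcal M. \tag{4}$$
Fix a net point for which such an $M$ exists. We bound the volume of the points $x\in2RB$ that satisfy (4).

Let $u_i$ and $\lambda_i\ge1$ be the sorted eigenvalues of $U$ and $M$. The Hoffman–Wielandt inequality gives $\sum_i(u_i-\lambda_i)^2\le9\theta^2d$. Form $U'$ from $U$ by replacing each eigenvalue of absolute value below $1/2$ by 1. The number of replacements is $q\le36\theta^2d$.

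The new eigenvalues satisfy $|u_i'|\ge1/2$ and $\lambda_i-|u_i'|\le|\lambda_i-u_i|$. Hence
$$\ln\frac{\det M}{|\det U'|}\le2\sum_i|\lambda_i-u_i|\le6\theta d.$$

The vector $(U'-U)x$ lies in a fixed $q$-dimensional ball of radius $3R$. That ball has a $t$-net of size at most $(1+6/\theta)^q\le e^{216\theta d}$. So $U'x+b$ lies in a union of that many translates of $K+4tB$. Divide the volume of this union by $|\det U'|\ge ve^{-6\theta d}$, and sum over the net in $W$. ∎

*Proof of Theorem 1.3.* Label $S$ with the bound on $\mathrm{vol}(S)/\mathrm{vol}(K)$ given by Lemmas 5.1 and 5.3. The guess is correct with probability $\Omega(1/(d\log2\beta))$. In that case $\mathrm{vol}(K)/v\le2\,\mathrm{vol}(H)$, and Lemma 5.2 gives $\mathcal D(H\setminus S)\le\gamma$ with high probability.

The hypothesis implies $d^{-1/2}\le\Delta\le1$ and $\beta/\gamma\le\sqrt d$. For $\Delta\le\theta\le1$ we therefore have $\log(\beta d/\theta)=O(\log d)$. We obtain a polynomial-time generator with
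$$\ln\Gamma=O\Big(\frac{\Delta^2}{\theta^2}+\theta+\min\{(\kappa\theta)^{2/3},R\theta\}\Big).$$
If $\varepsilon_0=(\kappa\Delta)^{1/2}$, take $\theta=\Delta^{3/4}\kappa^{-1/4}$. Otherwise take $\theta=\Delta^{2/3}R^{-1/3}$. In both cases $\Delta\le\theta\le\varepsilon_0$ and $\ln\Gamma=O(\varepsilon_0)$. Replacing $\gamma$ by $\gamma/2$ in Lemma 5.2 changes only constants, and Lemmas 3.2 and 3.1 finish the proof. ∎

## 6 Greedy Selection and Unions of Sets

*Proof of Theorem 1.2.* Let $H=H_1\cup\dots\cup H_k$ have mass at least $\delta+\gamma$. Section 4 and Lemma 3.2 give a $(1+\varepsilon,\gamma/(8k),p)$-generator for homothets, with $1/p$ within the stated time bound. Run it $O(p^{-1}\log(k/\xi))$ times.

With high probability all labels are valid, and the list contains a good candidate $S_i$ for each $H_i$. Their union has mass at least $\delta+7\gamma/8$. Their largest label $\Lambda^\star$ satisfies $\Lambda^\star\,\mathrm{vol}(K)\le(1+\varepsilon)^d\,\mathrm{vol}(H)$.

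Let $q=\lceil k\ln(8/\gamma)\rceil$, and let $N$ be the length of the list. A fresh sample of size $O(q\gamma^{-2}\log(N/\xi))$ estimates the mass of every union of at most $q$ candidates within $\gamma/8$.

For each label $\Lambda$ in the list, run $q$ steps of greedy maximum coverage on this sample, using only candidates of label at most $\Lambda$. When $\Lambda=\Lambda^\star$, each step closes at least a $1/k$ fraction of any remaining gap to the empirical mass of $\bigcup_iS_i$. The final empirical mass is then at least
$$\delta+3\gamma/4-e^{-q/k}\ge\delta+\gamma/8.$$
Return the union for the least $\Lambda$ that reaches empirical mass $\delta+\gamma/8$. Its true mass is at least $\delta$, and its volume is at most $q\Lambda^\star\,\mathrm{vol}(K)$. ∎

## 7 Hardness of Learning

### 7.1 The Hard Instances

Fix a time bound $T\ge1$ and an integer $r$ with $2\ln(1/\gamma)\le r\le d$. Throughout, $\gamma$ is sufficiently small in terms of $\delta$. Put
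$$s=\frac rd,\qquad\eta=\frac{\ln(1/\gamma)}{300\ln(T/\gamma)},\qquad\tau=\tfrac12\sqrt{\ln(1/\gamma)}\ge1,\qquad\zeta=\frac{2\eta}{\tau},\qquad N=\lceil(T/\gamma)^4\rceil.$$
Note that $\eta\le1/300$. Write points as $(u,y)\in\mathbb R^{d-r}\times\mathbb R^r$, and let $B^j$ be the unit ball of $\mathbb R^j$. Define
$$K_0=\{(u,y):(1-s)|u|+s|y|\le1\},\qquad E=B^{d-r}\times(1+\eta)B^r.$$
When $r=d$ there is no $u$, and $K_0=B$. That case suffices for Theorem 1.4.

Integration in polar coordinates gives
$$\mathrm{vol}(E)=\omega(1+\eta)^r\,\mathrm{vol}(K_0),\qquad\omega=\binom drs^r(1-s)^{d-r}. \tag{5}$$
Here $\omega=1$ if $r=d$. In general $\omega\ge1/(d+1)$, because $r$ is a mode of the binomial distribution with parameters $d$ and $s$.

Let $\mathcal K$ be the family of symmetric convex bodies $K$ with
$$K_0\subseteq K\subseteq\mathrm{conv}\Big(K_0\cup\big(B^{d-r}\times(2+4\eta\sqrt r)B^r\big)\Big).$$

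**Proposition 7.1.** *Suppose a learner runs in time $T$ and is $\Gamma$-competitive with $\mathcal C_1(K)$, with probability $2/3$, for every $K\in\mathcal K$. Then*
$$\Gamma^d\ge\tfrac12\gamma\,\omega\,e^{\eta r/2}.$$

We prove this using a random instance. Let $\nu$ be the uniform distribution on $E$. Draw $p_1,\dots,p_N$ independently from $\nu$, and put $p_0=0$. Let $\widehat\nu$ be uniform on $p_1,\dots,p_N$. The distribution $\mathcal D$ outputs $p_0$ with probability $\delta-\gamma$, and otherwise draws from $\widehat\nu$.

Independently, draw a standard Gaussian $G\in\mathbb R^r$ and put $c=(0,\zeta G)$. Write $p_i=(u_i,y_i)$ and $e_i=y_i/|y_i|$, with $e_0=0$. Call $i$ *planted* if
$$\big|\,|y_i|-\zeta\langle G,e_i\rangle\big|\le1-\eta.$$
In particular, $0$ is planted. Define
$$K=\mathrm{conv}\big(K_0\cup\{\pm(p_i-c):i\text{ planted}\}\big).$$
Every planted point lies in $c+K$.

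For unit vectors $a\in\mathbb R^{d-r}$ and $b\in\mathbb R^r$, let
$$\phi_{a,b}(u,y)=(1-s)\langle a,u\rangle+s\langle b,y\rangle,\qquad Z(b)=\max_{i\text{ planted}}\big(|\langle b,y_i-\zeta G\rangle|-1\big)_+.$$
The vector $a$ is omitted if $r=d$. The body $K_0$ is the intersection of its supporting halfspaces $\{\phi_{a,b}\le1\}$. Since $|u_i|\le1$,
$$\max_K\phi_{a,b}\le1+sZ(b). \tag{6}$$

**Claim 7.2 (The spikes are hard to see).** *Let $q=3(\gamma/T)^5$. For fixed points $p_i$ and a fixed unit vector $b$,*
$$\Pr_G[Z(b)>0]\le q\qquad\text{and}\qquad\mathbb E_GZ(b)\le\eta q.$$

*Proof.* Fix $i$. Write $b=b_1e_i+b'$, where $b_1=\langle b,e_i\rangle$. Write $\langle b',G\rangle=|b'|g$, where $g$ is standard normal. If $i$ is planted, Cauchy–Schwarz gives
$$|\langle b,y_i-\zeta G\rangle|\le|b_1|(1-\eta)+|b'|\,\zeta|g|\le\sqrt{1-\eta+\zeta^2g^2}\le1+\tfrac12(\zeta^2g^2-\eta).$$
We use the tail bound $\Pr[g^2>x]\le e^{-x/2}$. The right side exceeds 1 with probability at most
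$$e^{-\eta/(2\zeta^2)}=\gamma^{1/(32\eta)}\le(\gamma/T)^9.$$
Integrating the tail, its expected positive excess over 1 is at most $\zeta^2(\gamma/T)^9\le\eta(\gamma/T)^9$. Now sum over the $N+1\le3(T/\gamma)^4$ indices. ∎

Call the instance *valid* if
$$K\in\mathcal K,\qquad\mathcal D(c+K)\ge\delta+\gamma,\qquad\mathrm{vol}(E)\ge\omega e^{\eta r/2}\,\mathrm{vol}(K).$$

**Claim 7.3.** *The instance is valid with probability at least $\sqrt\gamma/7$.*

*Proof.* **Coverage.** An index $i\ge1$ is planted whenever $\tau\le\langle G,e_i\rangle\le2\tau$. This event has probability at least $e^{-2\tau^2}/3=\sqrt\gamma/3$. The planted fraction lies in $[0,1]$, so it is at least $\sqrt\gamma/6$ with probability at least $\sqrt\gamma/6$. In that case
$$\mathcal D(c+K)\ge\delta-\gamma+(1-\delta)\sqrt\gamma/6\ge\delta+\gamma.$$

**Radius.** If $|G|\le2\sqrt r$, then $K\in\mathcal K$. By Gaussian concentration, this fails with probability at most $e^{-r/2}\le\gamma$.

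**Volume.** Let $h_K$ denote the support function of $K$. Minkowski's first inequality [Sch14, Section 7.2] states that
$$\Big(\frac{\mathrm{vol}(K)}{\mathrm{vol}(K_0)}\Big)^{1/d}\le\int\frac{h_K}{h_{K_0}}\,d\mu.$$
Here $\mu$ is the probability measure proportional to $h_{K_0}$ times the surface area measure of $K_0$. It does not depend on $G$.

At almost every boundary point of $K_0$, the normal is proportional to some $\phi_{a,b}$. By (6), the integral is therefore at most $1+s\int Z\,d\mu$. By Claim 7.2 and Markov's inequality, $\int Z\,d\mu\le\eta/4$ except with probability $4q$. Then $\mathrm{vol}(K)\le e^{\eta r/4}\,\mathrm{vol}(K_0)$. The required bound follows from (5) and $\ln(1+\eta)\ge3\eta/4$.

Finally, $\sqrt\gamma/6-\gamma-4q\ge\sqrt\gamma/7$. ∎

We stop the learner and its membership test when they exceed their time bound, using a default output. So the set $S$ is defined on every instance.

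**Claim 7.4.** $\mathbb E\big(\widehat\nu(S)-\nu(S)\big)^2\le10\gamma^4$.

*Proof.* Draw all $T$ training samples in advance. After running the learner, test four further independent points $X_1,X_2\sim\widehat\nu$ and $X_1',X_2'\sim\nu$. The expectation in the claim equals $\mathbb EY$, where
$$Y=\big(\mathbf 1_S(X_1)-\mathbf 1_S(X_1')\big)\big(\mathbf 1_S(X_2)-\mathbf 1_S(X_2')\big).$$
Let $Y_0$ be the result of the same experiment, with the same randomness, when the oracle answers according to $K_0$. That experiment makes at most $5T$ queries, and is independent of $G$.

A query inside $K_0$ receives the same answer from both oracles. A query $x\notin K_0$ determines unit vectors $a,b$ with $\phi_{a,b}(x)>1$. By (6), it lies outside $K$ unless $Z(b)>0$. Condition on everything except $G$ and apply Claim 7.2. The two experiments coincide except with probability $5Tq$.

The at most $T+2$ draws from $\widehat\nu$ use distinct indices except with probability $(T+2)^2/N\le9\gamma^4$. Given distinct indices, the four test points are i.i.d. from $\nu$ and independent of the training samples. Then $Y_0$ has mean zero. Hence
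$$\mathbb EY\le10Tq+9\gamma^4\le10\gamma^4.\qquad∎$$

*Proof of Proposition 7.1.* With probability at least $2\sqrt\gamma/21$, the instance is valid and the learner succeeds against $c+K$. By Claim 7.4, the event $|\widehat\nu(S)-\nu(S)|>\gamma/2$ has probability at most $40\gamma^2$, which is smaller. So some valid and successful outcome avoids this event.

In that outcome, $\mathcal D(S)\ge\delta$ forces $\widehat\nu(S)\ge\gamma$, and hence $\nu(S)\ge\gamma/2$. Therefore
$$\Gamma^d\,\mathrm{vol}(K)\ge\mathrm{vol}(S)\ge\tfrac12\gamma\,\mathrm{vol}(E)\ge\tfrac12\gamma\,\omega e^{\eta r/2}\,\mathrm{vol}(K).\qquad∎$$

### 7.2 Completing the Proofs of Theorems 1.4 and 1.5

*Proof of Theorem 1.4.* Take $r=d$. This is allowed because $d\ge\ln(2/\gamma)/\varepsilon\ge2\ln(1/\gamma)$. Every $K\in\mathcal K$ satisfies $B\subseteq K\subseteq(2+\sqrt d)B$. Proposition 7.1 gives
$$\varepsilon\ge\eta/2-\ln(2/\gamma)/d\ge\eta/2-\varepsilon.$$
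Thus $\eta\le4\varepsilon$. By the definition of $\eta$, this is the stated bound on $T$. ∎

*Proof of Theorem 1.5.* We may assume $T\ge d$, so that $\eta=\Theta(1/\log d)$. Proposition 7.1 remains true after applying a fixed invertible linear map to $\mathcal K$. Both choices of $r$ below are $\Omega(d^{2/3})$. For such $r$, the proposition gives
$$\ln\Gamma\ge\frac{\eta r}{2d}-\frac{\ln(2(d+1)/\gamma)}d=\Omega(\eta r/d). \tag{7}$$

(a) Apply the map $(u,y)\mapsto(\sqrt d\,(1-s)u,\ \sqrt r\,sy)$. The image of $K_0$ is $\{|u|/\sqrt d+|y|/\sqrt r\le1\}$. Hence the image of each $K\in\mathcal K$ contains $B$, and its gauge has Gaussian mean at most 2. Its radius is at most $3\sqrt d+4\eta r^2/d$. So (1) holds as soon as $6+8\eta r^2/d^{3/2}\le\kappa$. This is true for
$$r=\min\big\{d,\ \lfloor\tfrac14(\kappa/\eta)^{1/2}d^{3/4}\rfloor\big\}.$$
Substituting in (7) proves (a).

(b) Apply the map $(u,y)\mapsto\sqrt2\,((1-s)u,\ sy)$. The image of each $K\in\mathcal K$ contains $B$, and has radius at most $3+6\eta r^{3/2}/d$. This is at most $R$ for
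$$r=\min\big\{d,\ \lfloor(Rd/(12\eta))^{2/3}\rfloor\big\}.$$
Substituting in (7) proves (b). ∎

### 7.3 Proper Learning with Slack

The hardness of proper learning for cubes survives a constant slack, by a standard reduction. By the PCP theorem, there are constants $\delta,\gamma>0$ for which it is NP-hard to distinguish $n$-vertex graphs with independence number at least $(\delta+\gamma)n$ from those with independence number below $\delta n$.

Orient the edges, and let $\mathcal D$ be uniform on the signed incidence vectors of the vertices. An independent set fits in a cube of side 1. A cube of side less than 2 contains no two adjacent vertices. So a randomized polynomial-time proper learner with $\Gamma<2$ would solve this problem. Theorem 1.1 achieves $1+o(1)$ on the same instances.

## 8 Application to Conformal Prediction

*Proof of Theorem 1.6.* We use split conformal prediction [VGS05] with a two-valued score. Run the learner on one part of the training data, with coverage $1-\alpha+\gamma/2$ and slack $\gamma/2$. Call its output $S$. Keep $n$ further points for calibration. Return $\widehat C=S$ if at least $(1-\alpha)(n+1)$ of them lie in $S$, and return $\widehat C=\mathbb R^d$ otherwise.

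(a) Given $S$, the calibration points and the test point are exchangeable. A miss requires that at most $\alpha(n+1)$ of these $n+1$ points lie outside $S$, and that the test point is one of them. This has probability at most $\alpha$.

(b) With high probability, $\mathcal D(S)\ge1-\alpha+\gamma/2$ and $\mathrm{vol}(S)\le\Gamma^d\,\mathrm{vol}(H)$. Take $n$ to be a large constant multiple of $\gamma^{-2}\log(2/\xi)$. Hoeffding's inequality then shows that $\widehat C=S$ with probability at least $1-\xi$. ∎
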